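\documentclass[reqno, 11pt, letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\title[A short proof of the NLS approximation for the NLKG]{A short proof of the NLS approximation for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of S.~Hong and Y.~Hong that justifies the NLS approximation for energy class solutions of the cubic Klein-Gordon equation on the line. Energy conservation and a Strichartz estimate bound the exact solution in $L_t^2L_x^\infty$, after which the error is controlled by the linear Gronwall inequality. No Fourier restriction norms are needed. The argument also removes the smallness condition on the slow time and a small loss in the rate of convergence.
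\end{abstract}

\maketitle

\section{Introduction}

In many dispersive systems, the envelope of a small, slowly modulated wave train is governed to leading order by the nonlinear Schr\"odinger equation (NLS); see the books \cite{SU, SuSu}. S.~Hong and Y.~Hong \cite{HH} justified this description for energy class solutions of the nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{NLKG}
\partial_t^2u-\partial_x^2u+u+u^3=0,\qquad u:\R\times\R\to\R,
\end{equation}
whose conserved energy is
$$\mathcal{E}(u)=\tfrac12\|\partial_tu\|_{L^2}^2+\tfrac12\|u\|_{H^1}^2+\tfrac14\|u\|_{L^4}^4.$$
The aim of this note is to prove their result by a much shorter argument.

Let $\la\xi\ra=\sqrt{1+\xi^2}$. Fix a wave number $k\in\R$, and put $\omega=\la k\ra$ and $c_g=k/\omega$. For $\ep\in(0,1]$, the envelope is a function of the slow variables $\tau=\ep^2t$ and $y=\ep(x-c_gt)$, and the relevant NLS is
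\begin{equation}\label{NLS}
2i\omega\partial_\tau\psi+(1-c_g^2)\partial_y^2\psi-3|\psi|^2\psi=0.
\end{equation}
Given $\psi_{\ep,0}\in H^1(\R)$, let $\psi_\ep$ be the global solution of \eqref{NLS} with $\psi_\ep(0)=\psi_{\ep,0}$, and set
$$u_\ep^{\textup{(NLS)}}(t,x)=\ep\psi_\ep(\ep^2t,\ep(x-c_gt))e^{i(kx-\omega t)}+c.c.,$$
where $c.c.$ denotes the complex conjugate. This wave packet is to be compared with the global solution $u_\ep$ of \eqref{NLKG} with
\begin{equation}\label{data}
u_\ep(0)=\ep\psi_{\ep,0}(\ep x)e^{ikx}+c.c.,\qquad \partial_tu_\ep(0)=\la D\ra\big(-i\ep\psi_{\ep,0}(\ep x)e^{ikx}+c.c.\big).
\end{equation}
Here $m(D)$ is the Fourier multiplier with symbol $m(\xi)$. We write $\|f\|_{H^s}=\|\la D\ra^sf\|_{L^2}$ and $\|f\|_{H_\ep^s}=\|\la\ep D\ra^sf\|_{L^2}$. The hypotheses of \cite{HH} are
\begin{equation}\tag{\textbf{H1}}
\sup_{\ep\in(0,1]}\|\psi_{\ep,0}\|_{H_\ep^1}\leq R<\infty
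\end{equation}
and
\begin{equation}\tag{\textbf{H2}}
\lim_{\ep\to0}\|\mathbf{1}_{|D|>\delta\ep^{-1/3}}\psi_{\ep,0}\|_{H_\ep^1}=0\quad\text{for every }\delta>0.
\end{equation}

\begin{theorem}[NLS approximation in the energy class]\label{thm: main}
Suppose that \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}} hold. Then, for every $T>0$,
$$\lim_{\ep\to0}\ \frac{1}{\sqrt{\ep}}\sup_{|t|\leq T/\ep^2}\big\|u_\ep(t)-u_\ep^{\textup{(NLS)}}(t)\big\|_{H^1}=0.$$
\end{theorem}

\begin{remark}
$(i)$ For a sufficiently small $T>0$, this is the main theorem of \cite{HH} (Theorem 1.2 there). We know of no other proof under these hypotheses.\\
$(ii)$ For smooth envelopes, the approximation is classical; see Kirrmann, Schneider and Mielke \cite{KSM} and \cite[Chapter 11]{SU}. Matthies and Uecker \cite{MU} reached envelopes in $H^s$, $s>1$, by regularizing the initial data.
\end{remark}

Additional regularity of the envelope gives a rate.

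\begin{theorem}[Rate of convergence]\label{thm: rate}
Suppose that \textup{\textbf{(H1)}} holds and that, for some $s>0$,
\begin{equation}\tag{\textbf{H2'}}
\sup_{\ep\in(0,1]}\|\psi_{\ep,0}\|_{H^s}\leq R_s<\infty.
\end{equation}
Then there is $C=C(k,R)$ such that, for all $\ep\in(0,1]$ and $T>0$,
$$\sup_{|t|\leq T/\ep^2}\big\|u_\ep(t)-u_\ep^{\textup{(NLS)}}(t)\big\|_{L^2}\leq CR_se^{CT}\ep^{\min\{\frac s3+\frac12,\frac32\}}.$$
\end{theorem}

\begin{remark}
$(i)$ In \cite[Theorem 1.6]{HH}, $T$ is small and the exponent is $\min\{\frac s3+\frac12,\frac32-\eta\}$ with $\eta>0$.\\
$(ii)$ The error in Theorem \ref{thm: rate} is still $o(\sqrt\ep)$ for $T=c\log\frac1\ep$, if $c=c(k,R,s)>0$ is small. Thus energy conservation does extend the interval of validity, as was asked in \cite[Remark 1.9]{HH}. For a long time result with smooth periodic data, see Feola and Giuliani \cite{FG}.
\end{remark}

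In \cite{HH}, the amplitude of $u_\ep$ is split into a core profile and a remainder, and the resulting system is solved in Bourgain spaces. Smallness of the high frequencies is then propagated for the core profile, and the remainder is handled by trilinear estimates on the space-time Fourier side. The proof below needs none of these steps. It rests on two observations.

The first is that the exact solution satisfies
$$\int_{|t|\leq T/\ep^2}\|u_\ep(t)\|_{L^\infty}^2\,dt\lesssim1+T$$
simply because its energy is $O(\ep)$. No wave packet structure is involved. Hence, in comparing $u_\ep$ with an approximate solution $U$, we may regard $u_\ep^3-U^3$ as \emph{linear} in $u_\ep-U$, and we do not need to know in advance that the error is small.

The second is that one can truncate the initial envelope at the frequency $\ep^{-1/3}$ and build $U$ from the resulting smooth NLS solution. Each derivative then costs at most $\ep^{-1/3}$, while the residual contains at most three derivatives for each spare power of $\ep$. Frequency localization is therefore used only at time zero.

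\begin{remark}[Sources of the method]
The individual ingredients are known. Combining a third harmonic corrector with Gronwall's inequality is the method of \cite{KSM}. Smoothing the data, in the spirit of Bona and Smith \cite{BS}, was applied to envelope equations in \cite{MU}, and to the non-relativistic limit by Lei and Wu \cite{LW} and by Shen, Wang and Zheng \cite{SWZ}. The threshold $\ep^{-1/3}$ and the use of the $L_t^4L_x^\infty$ Strichartz norm in this problem come from \cite{HH}; see also \cite{MNO} for Strichartz estimates in the non-relativistic limit. Y.~Hong and Jang \cite{HJ1, HJ2} obtained exponential-in-time error bounds for other models from conservation laws and persistence of regularity.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec: reformulation} states a single error estimate behind both theorems and defines the approximate solution. Section \ref{sec: bounds} contains the $L_t^2L_x^\infty$ bounds, and Section \ref{sec: residual} treats the residual. The proofs are concluded in Section \ref{sec: proof}.

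\subsection{Notation and standard facts}
We write $A\lesssim B$ if $A\leq CB$, and $A\lesssim_TB$ if $A\leq Ce^{CT}B$, where $C$ depends only on $k$ and $R$. Arguments are written for positive times; negative times are treated identically. We use the following textbook facts.
\begin{enumerate}
\item[(a)] For real data in $H^1\times L^2$, \eqref{NLKG} has a unique solution in $C(\R;H^1)\cap C^1(\R;L^2)$, and its energy is conserved \cite[Chapter 6]{CH}. For data in $H^m$, with $m\geq1$ an integer, \eqref{NLS} has a unique solution in $C(\R;H^m)$, and its $L^2$ norm is conserved \cite[Chapter 3]{Tao}.
\item[(b)] $\||f|^2f\|_{H^m}\leq C_m\|f\|_{L^\infty}^2\|f\|_{H^m}$ \cite[Lemma A.8]{Tao}.
\item[(c)] $\|e^{it\partial_x^2}f\|_{L_t^4(\R;L^\infty)}\lesssim\|f\|_{L^2}$ \cite[Theorem 2.3]{Tao}.
\item[(d)] (van der Corput) If $\Phi$ is smooth and real with $|\Phi''|\geq\lambda>0$ on $[a,b]$, then $|\int_a^be^{i\Phi}g|\lesssim\lambda^{-1/2}\big(|g(b)|+\int_a^b|g'|\big)$ \cite[Chapter VIII, \S1]{Stein}.
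\end{enumerate}

\section{Reformulation of the problem}\label{sec: reformulation}

\subsection{A single error estimate}
From now on we assume \textbf{(H1)}, fix $\ep\in(0,1]$ and $T>0$, and drop the subscript $\ep$ from the solutions and their data. For $\sigma\in\{0,1\}$, let
$$\rho_\sigma:=\big\|\min\{1,\ep\la D\ra^3\}\psi_0\big\|_{H_\ep^\sigma},$$
so that $\rho_0\leq\rho_1$. Both theorems will follow from the next inequality.

\begin{proposition}[Error estimate]\label{prop: error}
For $\sigma\in\{0,1\}$ and $|t|\leq T/\ep^2$,
$$\|u(t)-u^{\textup{(NLS)}}(t)\|_{H^\sigma}\lesssim_T\sqrt\ep\,\rho_\sigma.$$
\end{proposition}

\subsection{Wave packets}
For $f=f(\tau,y)$ and $j\in\{1,3\}$, define
$$(M_jf)(t,x):=\ep f(\ep^2t,\ep(x-c_gt))e^{ij(kx-\omega t)}+c.c.$$
Then $u^{\textup{(NLS)}}=M_1\psi$, and \eqref{data} says that
\begin{equation}\label{data'}
u=M_1\psi\quad\text{and}\quad\partial_tu=\la D\ra M_1(-i\psi)\quad\text{at }t=0.
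\end{equation}
The real-linear maps $M_j$ obey the rules
\begin{equation}\label{rules}
\partial_tM_j=M_j(-ij\omega-\ep c_g\partial_y+\ep^2\partial_\tau),\qquad\la D\ra M_j=M_j\la jk+\ep D\ra.
\end{equation}
Since $\la jk+\ep\xi\ra\lesssim\la\ep\xi\ra$, a change of variables gives
\begin{equation}\label{packet norm}
\|(M_jf)(t)\|_{H^\sigma}\lesssim\sqrt\ep\,\|f(\ep^2t)\|_{H_\ep^\sigma},\qquad\sigma\in\{0,1\}.
\end{equation}
Let $L:=\partial_t^2+\la D\ra^2$, so that $Lu=-u^3$. Applying each rule in \eqref{rules} twice, and using $\omega^2=1+k^2$ and $\omega c_g=k$, we find
\begin{equation}\label{LM}
LM_j=M_j\big(1-j^2+\ep^2(Q-S_j)\big),
\end{equation}
where
$$S_j:=2ij\omega\partial_\tau+(1-c_g^2)\partial_y^2,\qquad Q:=-2\ep c_g\partial_\tau\partial_y+\ep^2\partial_\tau^2.$$

\subsection{The approximate solution}
Let $\phi$ be the solution of \eqref{NLS} with the truncated data
$$\phi_0:=\mathbf{1}_{\ep\la D\ra^3\leq1}\psi_0.$$
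By (a) and the equation, $\phi\in C^\infty(\R;H^m)$ for every $m$. Comparing symbols pointwise, we have
\begin{equation}\label{truncation}
\|\psi_0-\phi_0\|_{L^2}\leq\rho_0,\qquad\ep^2\|\phi_0\|_{H^6}\leq\ep\|\phi_0\|_{H^3}\leq\rho_0,\qquad\ep\|\psi_0\|_{H^1}\leq\rho_1.
\end{equation}
For the last inequality, note that $\ep\la\xi\ra$ is bounded both by $\la\ep\xi\ra$ and by $\ep\la\xi\ra^3$.

Our approximate solution is $U+W$, where
$$U:=M_1\phi,\qquad W:=\frac{\ep^2}{8}M_3(\phi^3).$$
We have $U^3=3\ep^2M_1(|\phi|^2\phi)+\ep^2M_3(\phi^3)$. When $L(U+W)$ is computed from \eqref{LM} and added to $U^3$, the first of these terms cancels because $S_1\phi=3|\phi|^2\phi$, and the second because $1-3^2=-8$. What remains is the residual
\begin{equation}\label{F}
F:=L(U+W)+U^3=\ep^2M_1(Q\phi)+\frac{\ep^4}{8}M_3\big((Q-S_3)(\phi^3)\big).
\end{equation}

\section{Uniform bounds for the two flows}\label{sec: bounds}

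\subsection{Linear Klein-Gordon flow}
Duhamel's formula for $L$ reads
\begin{equation}\label{Duhamel}
w(t)=\cos(t\la D\ra)w(0)+\frac{\sin(t\la D\ra)}{\la D\ra}\partial_tw(0)+\int_0^t\frac{\sin((t-t')\la D\ra)}{\la D\ra}Lw(t')\,dt'.
\end{equation}
We need one well-known Strichartz estimate, which involves no small parameter. Its proof is included for completeness.

\begin{lemma}[Strichartz estimate]\label{lem: Strichartz}
$\|e^{\pm it\la D\ra}f\|_{L_t^4(\R;L^\infty)}\lesssim\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
The operator $e^{it\la D\ra}\la D\ra^{-2}$ is convolution with $K_t(x)=\frac1{2\pi}\int e^{i(x\xi+t\la\xi\ra)}\la\xi\ra^{-2}d\xi$. The phase has second derivative $t\la\xi\ra^{-3}$. By (d), the region $|\xi|\leq1$ contributes $O(|t|^{-1/2})$, and the region $N\leq|\xi|\leq2N$ contributes $O(|t|^{-1/2}N^{3/2}N^{-2})$ for $N=1,2,4,\dots$. Summing, we get $\|K_t\|_{L^\infty}\lesssim|t|^{-1/2}$. Hence, for a Schwartz function $g(t,x)$, the Hardy-Littlewood-Sobolev inequality gives
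$$\Big\|\int e^{-it\la D\ra}\la D\ra^{-1}g(t)\,dt\Big\|_{L^2}^2\lesssim\iint\frac{\|g(t)\|_{L^1}\|g(t')\|_{L^1}}{|t-t'|^{1/2}}\,dt\,dt'\lesssim\|g\|_{L_t^{4/3}L_x^1}^2.$$
The lemma follows by duality and the reflection $t\mapsto-t$.
\end{proof}

\subsection{Nonlinear flows}

\begin{proposition}[$L_t^2L_x^\infty$ bounds]\label{prop: L2Linfty}
We have
$$\int_{|t|\leq T/\ep^2}\big(\|u\|_{L^\infty}^2+\|U\|_{L^\infty}^2\big)\,dt+\int_{|\tau|\leq T}\big(\|\psi\|_{L^\infty}^2+\|\phi\|_{L^\infty}^2\big)\,d\tau\lesssim1+T.$$
\end{proposition}

\begin{proof}
The integrands are continuous, since $H^1\hookrightarrow L^\infty$. By \eqref{data'}, \eqref{packet norm} and $H^1\hookrightarrow L^4$, the energy of $u$ is $O(\ep)$. Therefore
$$\|u(t)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim\sqrt\ep\quad\text{for all }t\in\R.$$
Let $I=[t_0,t_1]$ be any interval with $\int_I\|u\|_{L^\infty}^2dt=1$. By \eqref{Duhamel} started at $t_0$, Lemma \ref{lem: Strichartz} and Minkowski's inequality,
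$$\|u\|_{L_t^4(I;L^\infty)}\lesssim\|u(t_0)\|_{H^1}+\|\partial_tu(t_0)\|_{L^2}+\int_I\|u\|_{L^\infty}^2\|u\|_{L^2}\,dt\lesssim\sqrt\ep.$$
The Cauchy-Schwarz inequality then gives $1\leq|I|^{1/2}\|u\|_{L_t^4(I;L^\infty)}^2\lesssim\ep|I|^{1/2}$, so $|I|\gtrsim\ep^{-2}$. Thus $[-T/\ep^2,T/\ep^2]$ contains at most $O(T)$ non-overlapping intervals of this kind, which proves the bound for $u$.

Next, let $f\in\{\psi,\phi\}$, so that $\|f(\tau)\|_{L^2}\leq R$ for all $\tau$. If $\int_I\|f\|_{L^\infty}^2d\tau=1$, then Duhamel's formula for \eqref{NLS} and (c) give
$$\|f\|_{L_\tau^4(I;L^\infty)}\lesssim R+\int_I\|f\|_{L^\infty}^2\|f\|_{L^2}\,d\tau\leq2R.$$
Hence $|I|\gtrsim1$, and we count intervals as before. Finally, the bound for $U$ follows from that for $\phi$, because $\|U(t)\|_{L^\infty}\leq2\ep\|\phi(\ep^2t)\|_{L^\infty}$.
\end{proof}

\begin{lemma}[Effect of the truncation]\label{lem: NLS}
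For $\sigma\in\{0,1\}$ and $|\tau|\leq T$,
$$\|\psi-\phi\|_{H_\ep^\sigma}\lesssim_T\rho_\sigma\qquad\text{and}\qquad\ep\|\phi\|_{H^3}+\ep^2\|\phi\|_{H^6}\lesssim_T\rho_0.$$
\end{lemma}

\begin{proof}
In Duhamel's formula for \eqref{NLS}, we use (b) and the pointwise bound $\big||\psi|^2\psi-|\phi|^2\phi\big|\lesssim(|\psi|^2+|\phi|^2)|\psi-\phi|$. Gronwall's inequality and Proposition \ref{prop: L2Linfty} then give
$$\|\psi-\phi\|_{L^2}\lesssim_T\|\psi_0-\phi_0\|_{L^2},\quad\|\psi\|_{H^1}\lesssim_T\|\psi_0\|_{H^1},\quad\|\phi\|_{H^m}\lesssim_T\|\phi_0\|_{H^m}\ \ (m=3,6).$$
Since $\|\psi-\phi\|_{H_\ep^1}\leq\|\psi-\phi\|_{L^2}+\ep\|\psi\|_{H^1}+\ep\|\phi\|_{H^3}$, the lemma follows from \eqref{truncation}.
\end{proof}

\section{Residual estimate}\label{sec: residual}

Besides $F$ and $W$, we must estimate the mismatch in the initial velocity. In view of \eqref{data'}, we set $G:=\la D\ra M_1(-i\phi)-\partial_t(U+W)$. By \eqref{rules},
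\begin{equation}\label{G}
\begin{aligned}
G&=M_1\big((i\omega-i\la k+\ep D\ra+\ep c_g\partial_y-\ep^2\partial_\tau)\phi\big)\\
&\quad+\frac{\ep^2}{8}M_3\big((3i\omega+\ep c_g\partial_y-\ep^2\partial_\tau)(\phi^3)\big).
\end{aligned}
\end{equation}

\begin{proposition}[Residual estimate]\label{prop: residual}
For $|t|\leq T/\ep^2$,
$$\ep^{-2}\|F(t)\|_{L^2}+\|G(t)\|_{L^2}+\|W(t)\|_{H^1}\lesssim_T\sqrt\ep\,\rho_0.$$
\end{proposition}

\begin{proof}
Apply \eqref{packet norm} to \eqref{F}, \eqref{G} and $W$, and note that $|\la k+\ep\xi\ra-\omega|\leq\ep|\xi|$. It then suffices to show that, for $|\tau|\leq T$,
\begin{equation}\label{derivatives}
\ep\|\partial_y\phi\|_{L^2}+\ep\|\partial_\tau\partial_y\phi\|_{L^2}+\ep^2\sum_{a+b\leq2}\Big(\|\partial_\tau^a\partial_y^b\phi\|_{L^2}+\|\partial_\tau^a\partial_y^b(\phi^3)\|_{L^2}\Big)\lesssim_T\rho_0.
\end{equation}

Consider a product $P$ of $2n+1$ factors, each of the form $\partial_y^m\phi$ or $\partial_y^m\bar\phi$. Define its \emph{weight} $\ell$ to be $n$ plus the total number of derivatives. We claim that
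\begin{equation}\label{product}
\|P\|_{L^2}\leq\|\phi\|_{L^2}^{2n}\|\partial_y^\ell\phi\|_{L^2}\leq R^{2n}\|\phi\|_{H^\ell}.
\end{equation}
This is trivial if $n=0$. Otherwise, put one factor in $L^2$ and estimate the other $2n$ by $\|g\|_{L^\infty}\leq\|g\|_{L^2}^{1/2}\|\partial_yg\|_{L^2}^{1/2}$. Then use
$$\|\partial_y^m\phi\|_{L^2}\leq\|\phi\|_{L^2}^{1-m/\ell}\|\partial_y^\ell\phi\|_{L^2}^{m/\ell},\qquad0\leq m\leq\ell.$$
Each of the $2n$ factors in $L^\infty$ costs half a derivative, so the exponents of $\|\partial_y^\ell\phi\|_{L^2}$ add up to one. This proves \eqref{product}.

Now $\phi$ has weight $0$, $\phi^3$ has weight $1$, and $\partial_y$ raises the weight by one. By \eqref{NLS}, $\partial_\tau\phi$ is a linear combination of $\partial_y^2\phi$ and $\phi^2\bar\phi$. Hence $\partial_\tau$ turns a product of weight $\ell$ into a linear combination of products of weight at most $\ell+2$. Consequently, the first two terms of \eqref{derivatives} involve only weights at most $3$, and the sum only weights at most $5$. By \eqref{product}, the left side of \eqref{derivatives} is $\lesssim\ep\|\phi\|_{H^3}+\ep^2\|\phi\|_{H^5}$, and Lemma \ref{lem: NLS} completes the proof.
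\end{proof}

\section{Proof of the main results}\label{sec: proof}

\begin{proof}[Proof of Proposition \ref{prop: error}]
Let $w:=u-U-W$. By \eqref{F},
$$Lw=U^3-u^3-F,$$
and by \eqref{data'},
$$w=M_1(\psi-\phi)-W\quad\text{and}\quad\partial_tw=\la D\ra M_1\big(-i(\psi-\phi)\big)+G\quad\text{at }t=0.$$
Therefore \eqref{packet norm}, Lemma \ref{lem: NLS} and Proposition \ref{prop: residual} show that, for $0\leq t\leq T/\ep^2$,
$$\|w(0)\|_{H^\sigma}+\|\partial_tw(0)\|_{H^{\sigma-1}}+\int_0^t\|F\|_{L^2}\,dt'+\|W(t)\|_{H^\sigma}\lesssim_T\sqrt\ep\,\rho_\sigma.$$
We take the $H^\sigma$ norm in \eqref{Duhamel}, recalling that $\sigma\leq1$. Since $u-U=w+W$ and $|u^3-U^3|\leq\frac32(u^2+U^2)|u-U|$, we obtain
$$\|(u-U)(t)\|_{H^\sigma}\leq Ce^{CT}\sqrt\ep\,\rho_\sigma+\frac32\int_0^t\big(\|u\|_{L^\infty}^2+\|U\|_{L^\infty}^2\big)\|u-U\|_{H^\sigma}\,dt'.$$
By Gronwall's inequality and Proposition \ref{prop: L2Linfty}, $\|(u-U)(t)\|_{H^\sigma}\lesssim_T\sqrt\ep\,\rho_\sigma$. The difference $u^{\textup{(NLS)}}-U=M_1(\psi-\phi)$ obeys the same bound, by \eqref{packet norm} and Lemma \ref{lem: NLS}.
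\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\delta>0$. If $|\xi|\leq\delta\ep^{-1/3}$, then $\ep\la\xi\ra^3\leq(\ep^{2/3}+\delta^2)^{3/2}$. Hence, by \textbf{(H1)},
$$\rho_1\leq(\ep^{2/3}+\delta^2)^{3/2}R+\|\mathbf{1}_{|D|>\delta\ep^{-1/3}}\psi_{\ep,0}\|_{H_\ep^1},$$
and \textbf{(H2)} gives $\limsup_{\ep\to0}\rho_1\leq\delta^3R$. As $\delta$ is arbitrary, $\rho_1\to0$. Now apply Proposition \ref{prop: error} with $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rate}]
Let $\alpha=\min\{\frac s3,1\}$. Then $\min\{1,\ep\la\xi\ra^3\}\leq(\ep\la\xi\ra^3)^\alpha\leq\ep^\alpha\la\xi\ra^s$, so $\rho_0\leq\ep^\alpha R_s$. Now apply Proposition \ref{prop: error} with $\sigma=0$.
\end{proof}

\end{document}
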